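# A SHORT PROOF OF ASYMPTOTIC NORMALITY IN RANDOMIZED URN MODELS

Claude

*Autonomous unpublished manuscript*

We give a short proof of the central limit theorem of Bai and Hu for patient allocation in urn models with random, nonhomogeneous generating matrices. A single identity yields strong consistency, joint asymptotic normality of the composition and the allocation, and an explicit covariance matrix for any Jordan form. In the critical case, the published statement with centering at the mean is false. We prove it under an additional little-$o$ condition, and two counterexamples show that this condition cannot be relaxed to big-$O$. All other cases are proved under the original hypotheses or weaker ones.

**1. Introduction.** In a response-adaptive trial, earlier outcomes influence the treatment of the next patient. The group sizes are therefore random, and their fluctuations must be known before the design can be assessed. Many such designs, including the randomized play-the-winner rule [Wei and Durham (1978)], are driven by an urn.

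The urn has balls of $K\ge2$ types, one for each treatment. Its composition after $n$ patients is a nonnegative row vector $Y_n$ with total $a_n>0$, and $Y_0$ is nonrandom. Put $p_n=Y_n/a_n$, and let $\mathcal F_n$ be the history up to stage $n$. The $n$th draw is a coordinate unit vector $X_n$ with $E(X_n\mid\mathcal F_{n-1})=p_{n-1}$. It selects the row of a random matrix $D_n$ that is added to the urn:
$$Y_n=Y_{n-1}+X_nD_n,\qquad N_n=X_1+\cdots+X_n .$$
Thus $N_n$ counts the patients on each treatment. The *generating matrices* are $H_n=E(D_n\mid\mathcal F_{n-1})$.

Athreya and Karlin (1967) conjectured that $N_n$ is asymptotically normal. Smythe (1996) proved this for a class of homogeneous urns. Bai and Hu (2005, Theorem 4.1) treated random $H_n$ approaching a matrix $H$ of arbitrary Jordan form, and computed the covariance. Their theorem centers at $EN_n$, which allows $H_n$ to approach $H$ at a merely logarithmic rate. Its proof uses entrywise asymptotics for the products $\prod_j(I+H/j)$, a five-term induction for second moments, and a separate evaluation of triple sums for $N_n$. Such products are also the basis of the recent moment bounds of Desmarais (2026).

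Two other routes are known. One is strong Gaussian approximation [Bai, Hu and Zhang (2002), Zhang and Hu (2009)]. The other, which is the simplest we know and the closest to ours, is stochastic approximation. Laruelle and Pagès (2013) obtain consistency by the ODE method and then invoke a central limit theorem for nonlinear recursions. Zhang (2016) proves such a theorem for every Jordan form. He linearizes the recursion, estimates products of random matrices, and replaces them by deterministic products. His results cover unbalanced urns, which we do not consider. These stochastic approximation theorems center at the limit and need $H_n-H$ to be of order roughly $n^{-1/2}$ or smaller, so they do not contain the theorem of Bai and Hu.

Here we

(i) represent $(Y_n,N_n)$ by one identity whose kernel is a matrix power $(n/i)^L$;

(ii) deduce consistency, normality with either centering, and the covariance from that identity; and

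(iii) show that centering at the mean requires an extra hypothesis in the critical case.

The point of the identity is that the randomness of $a_n$ and the error of using a continuous-time kernel combine into one remainder, which is a product of two small factors. A crude bound on $p_n$ is enough to dispose of it. We need no asymptotics for matrix products, no ODE method and no strong approximation. Beyond elementary martingale facts, the only probabilistic result quoted is the martingale central limit theorem.

Several ingredients are borrowed. Treating $(Y_n,N_n)$ as one vector is the idea of Laruelle and Pagès (2013), whose Jacobian is our $I-L$ transposed. Matrix powers are the kernel of the approximating Gaussian process in Zhang (2016, Section 3), and that paper also uses summation by parts as in Lemma 2.2. Both papers express the covariance as an integral. The use of spectral projections follows Janson (2004). Step 3 of our main proof is a reduced form of the induction of Bai and Hu (2005).

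Section 2 contains the identity and strong consistency, and Section 3 the central limit theorem. Section 4, which the proofs do not use, gives an application and the two counterexamples.

**2. Strong consistency of $Y_n$ and $N_n$.** We write $|\cdot|$ for the Euclidean norm and its operator norm, and $\|Z\|_r=(E|Z|^r)^{1/r}$. A prime denotes the transpose and a star the conjugate transpose. Put $\mathbf 1=(1,\ldots,1)$ and $\ell_x=1+\log x$. Constants $C$ are nonrandom and do not depend on the time indices.

ASSUMPTION 2.1. Almost surely, each $H_n$ has nonnegative entries and row sums $1$.

ASSUMPTION 2.2. Given $\mathcal F_{n-1}$, the matrix $D_n$ is independent of $X_n$, and $E(|D_n|^{2+\delta}\mid\mathcal F_{n-1})\le C$ for a fixed $\delta>0$. For each $q$, the conditional covariance matrix $d_q(n)$ of row $q$ of $D_n$ converges in probability to a nonrandom matrix $d_q$.

ASSUMPTION 2.3. For some nonrandom irreducible matrix $H$, the variables $\alpha_n=|H_n-H|$ satisfy $\sum\alpha_n/n<\infty$ a.s.

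REMARK 2.1. These are Assumptions 2.1–2.3 of Bai and Hu (2005), except that $d_q$ may be singular. Any other common positive row sum reduces to $1$ by rescaling.

The matrix $H$ is stochastic and irreducible. Hence $1$ is a simple eigenvalue, with a left eigenvector $v$ that is a probability vector. Let $\tau<1$ be the largest real part of the other eigenvalues. Let $\nu$ be the largest order of a Jordan block whose eigenvalue has real part $\tau$. Define
$$\Pi=I-\mathbf 1'v,\qquad A=\Pi H=H-\mathbf 1'v,\qquad L=\begin{pmatrix}A&\Pi\\0&0\end{pmatrix}.$$
The matrix $A$ annihilates $v$ and agrees with $H$ on row vectors with zero sum. So it has the Jordan form of $H$, with the eigenvalue $1$ replaced by $0$. Let $P_\lambda$ be its spectral projections, and put $F_{\lambda,j}=(A-\lambda I)^jP_\lambda/j!$. Then
$$e^{tA}=\sum_{\lambda,j}e^{\lambda t}t^jF_{\lambda,j},\qquad e^{tL}=\begin{pmatrix}e^{tA}&\int_0^te^{sA}\Pi\,ds\\0&I\end{pmatrix},\tag{2.1}$$
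where the sum is finite. Consequently, for $x\ge1$, the power $x^L=e^{L\log x}$ satisfies
$$|x^L|\le C_\rho x^\rho\quad\text{if }\rho>\max(\tau,0),\qquad |x^L|\le Cx^{1/2}\ell_x^{\nu-1}\quad\text{if }\tau=\tfrac12 .\tag{2.2}$$

We study the row vector $W_n=(Y_n-nv,\;N_n-nv)$. Set
$$\varepsilon_n=W_n-E(W_n\mid\mathcal F_{n-1}),\qquad S_n=\sum_{i\le n}\varepsilon_i,\qquad \eta_n=\frac{1+|S_{n-1}|}{n}.$$
By Assumption 2.2, $\|\varepsilon_n\|_{2+\delta}\le C$. By Assumption 2.1, the first $K$ coordinates of $S_n$ add up to $a_n-a_0-n$. Therefore
$$\|\eta_n\|_2\le Cn^{-1/2},\qquad |a_n-n|\le C(1+|S_n|).\tag{2.3}$$

LEMMA 2.1. *Let $h_i=(p_{i-1}(H_i-H),\,0)$. Then*
$$W_n=\sum_{i=1}^n(\varepsilon_i+h_i+r_i)\,(n/i)^L,\tag{2.4}$$
*where $r_1$ is nonrandom and $|r_i|\le C\eta_i\,|p_{i-1}-v|$ for $i\ge2$.*

PROOF. Put $u_n=(p_{n-1}-v)(H,\,I)$. Since $vH=v$, $v\Pi=0$ and $Y_{n-1}\Pi=a_{n-1}(p_{n-1}-v)$, we have
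$$W_n-W_{n-1}=\varepsilon_n+h_n+u_n,\qquad W_{n-1}L=a_{n-1}u_n .$$
For $n\ge2$, the exponential series gives $(n/(n-1))^L=I+LB_n$ with $B_n=I/n+O(n^{-2})$. Thus
$$W_n=W_{n-1}\Big(\frac n{n-1}\Big)^L+\varepsilon_n+h_n+r_n,\qquad r_n=u_n(I-a_{n-1}B_n).$$
By (2.3), $|I-a_{n-1}B_n|\le C\eta_n$. Take $r_1=W_0+u_1$ and iterate. $\square$

Now fix $\kappa$ with $\max(\tau,\frac12)<\kappa<1$, and put $Z_n=\sum_{i\le n}(\eta_i+\alpha_i)i^{-\kappa}$. Note that $Z_n\ge\eta_1=1$.

LEMMA 2.2. *For $n\ge1$,*
$$|W_n|+n|p_n-v|\le C|S_n|+Cn^\kappa Z_n .\tag{2.5}$$

PROOF. Summation by parts turns (2.4) into
$$W_n=S_n+\sum_{i=2}^nS_{i-1}LB_i\,(n/i)^L+\sum_{i=1}^n(h_i+r_i)(n/i)^L .$$
Here $|h_i|\le\alpha_i$, and both $|S_{i-1}LB_i|$ and $|r_i|$ are at most $C\eta_i$. The bound for $W_n$ follows from (2.2) with $\rho=\kappa$. The bound for $p_n$ then follows from (2.3) and
$$n(p_n-v)=(Y_n-nv)-(a_n-n)p_n .\tag{2.6}$$
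$\square$

THEOREM 2.1. *Under Assumptions 2.1–2.3, each of $Y_n/n$, $N_n/n$ and $p_n$ converges to $v$ a.s. If also*
$$\sum\alpha_n/\sqrt n<\infty\quad\text{a.s.},\tag{2.7}$$
*then $\sup_nZ_n<\infty$ and $W_n=O(n^\kappa)$ a.s.*

PROOF. The martingale $\sum\varepsilon_ii^{-\kappa}$ is bounded in $L^2$, so $S_n=o(n^\kappa)$ a.s. by Kronecker's lemma. The series $\sum\eta_ii^{-\kappa}$ has finite mean by (2.3). Finally, $\sum_{i\le n}\alpha_ii^{-\kappa}$ is a.s. $o(n^{1-\kappa})$ by Kronecker's lemma, and is a.s. bounded under (2.7). Apply (2.5). $\square$

**3. Asymptotic normality of $Y_n$ and $N_n$.** From now on $\tau\le\frac12$. Define
$$V_n=\begin{cases}\sqrt n,&\tau<\frac12,\\ \sqrt n\,\ell_n^{\nu-1/2},&\tau=\frac12,\end{cases}\qquad \Delta=\operatorname{diag}(v)-v'v,\qquad R=H'\Delta H+\sum_qv_qd_q .$$
To center at the mean, we must control the randomness of $H_i$. Put
$$\beta_i=E|H_i-EH_i|,\qquad \bar\alpha_i=|EH_i-H| .$$

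ASSUMPTION 3.1. We have
$$\|H_i-EH_i\|_2=o(i^{-1/2}).\tag{3.1}$$
If $\tau=\frac12$, we also have
$$\sum_{i=1}^n\Big(\frac{\beta_i}{\sqrt i}+\frac{\bar\alpha_i\,\ell_i^{\nu-1/2}}{i}\Big)=o(\ell_n^{1/2}).\tag{3.2}$$

Condition (3.1) gives $\sum|H_i-EH_i|/i<\infty$ a.s. With Assumption 2.3 and the triangle inequality, this yields successively
$$\sum\bar\alpha_i/i<\infty,\qquad \sum\|\alpha_i\|_2/i<\infty .\tag{3.3}$$

REMARK 3.1. Condition (3.1) is (2.11) of Bai and Hu (2005), and (2.7) is their (2.13). Only (3.2) is new, and Section 4 shows that their theorem fails without it. It holds if $\sum E\alpha_i/\sqrt i<\infty$. By Kronecker's lemma, it also holds if $\beta_i=o((i\ell_i)^{-1/2})$ and $\sum\bar\alpha_i\ell_i^{\nu-1}/i<\infty$. For $\nu=1$, the last requirement is already part of (3.3).

THEOREM 3.1. *Let Assumptions 2.1–2.3 hold, with $\tau\le\frac12$.*

(a) *Under* (2.7), $V_n^{-1}(Y_n-nv,\;N_n-nv)\to N(0,\Sigma)$ *in distribution.*

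(b) *Under Assumption* 3.1, $V_n^{-1}(Y_n-EY_n,\;N_n-EN_n)\to N(0,\Sigma)$ *in distribution.*

*Write $\Sigma=\begin{pmatrix}\Sigma_Y&\Sigma_{NY}'\\ \Sigma_{NY}&\Sigma_N\end{pmatrix}$. If $\tau<\frac12$, then*
$$\begin{aligned}
\Sigma_Y&=\int_0^\infty e^{-t}e^{tA'}Re^{tA}\,dt=\sum_{\lambda,\mu,j,k}\frac{(j+k)!\;F_{\lambda,j}^*RF_{\mu,k}}{(1-\bar\lambda-\mu)^{j+k+1}},\\
\Sigma_{NY}&=(\Delta H+\Pi'\Sigma_Y)(I-A)^{-1},\\
\Sigma_N&=\Delta+\Sigma_{NY}\Pi+\Pi'\Sigma_{NY}' .
\end{aligned}\tag{3.4}$$
*If $\tau=\frac12$, then*
$$\Sigma=\frac1{2\nu-1}\sum_{\operatorname{Re}\lambda=1/2}G_\lambda^*RG_\lambda,\qquad G_\lambda=(F_{\lambda,\nu-1},\;\lambda^{-1}F_{\lambda,\nu-1}).\tag{3.5}$$

PROOF. If $\tau<\frac12$, choose $\rho$ with $\max(\tau,0)<\rho<\frac12$ and put $w_{ni}=n^{\rho-1/2}i^{-\rho}$. If $\tau=\frac12$, put $w_{ni}=(i\ell_n)^{-1/2}$. By (2.2), $|(n/x)^L|\le CV_nw_{ni}$ whenever $1\le i\le x\le n$. In both cases,
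$$w_{ni}\le i^{-1/2},\qquad \max_{i\le n}w_{ni}\to0,\qquad \sum_{i\le n}w_{ni}^2\le C .\tag{3.6}$$
Call a nonnegative sequence $(x_i)$ *negligible* if $\sum_{i\le n}w_{ni}x_i\to0$. By dominated convergence, this holds whenever $\sum x_i/\sqrt i<\infty$. For $\tau<\frac12$ it also holds whenever $x_i=o(i^{-1/2})$, because in that case $\sum_{i\le n}w_{ni}i^{-1/2}\le C$.

*Step 1. The martingale term.* Let
$$M_n=V_n^{-1}\sum_{i\le n}\varepsilon_i(n/i)^L .$$
By orthogonality and (3.6), $\|M_n\|_2\le C$. We show that $M_n\to N(0,\Sigma)$.

We use the following form of the martingale central limit theorem [Hall and Heyde (1980), Corollary 3.1, with the Cramér–Wold device]. For each $n$, let $(\xi_{ni})_{i\le n}$ be row-vector martingale differences for $(\mathcal F_i)$. Suppose that $\sum_iE|\xi_{ni}|^{2+\delta}\to0$ and that $\sum_iE(\xi_{ni}'\xi_{ni}\mid\mathcal F_{i-1})$ converges in probability to a constant matrix $\Sigma$. Then $\sum_i\xi_{ni}\to N(0,\Sigma)$ in distribution.

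The first condition holds for $M_n$ because $\sum_iw_{ni}^{2+\delta}\to0$. For the second, write
$$\varepsilon_i=(X_i-p_{i-1})(H_i,\,I)+(X_i(D_i-H_i),\,0).$$
The two terms are conditionally uncorrelated. The conditional covariances of $X_i$ and of $X_i(D_i-H_i)$ are $\operatorname{diag}(p_{i-1})-p_{i-1}'p_{i-1}$ and $\sum_qp_{i-1,q}d_q(i)$. Hence, by Theorem 2.1,
$$\big|E(\varepsilon_i'\varepsilon_i\mid\mathcal F_{i-1})-\Gamma\big|\le C\alpha_i+\chi_i,\qquad \Gamma=\begin{pmatrix}R&H'\Delta\\ \Delta H&\Delta\end{pmatrix},$$
where the $\chi_i\ge0$ are uniformly bounded and tend to $0$ in probability. By (3.6), $\sum_iw_{ni}^2E\chi_i\to0$. Also $\sum_iw_{ni}^2\alpha_i\to0$ a.s. by dominated convergence, since $w_{ni}^2\le1/i$. So the second condition reduces to the deterministic limit
$$V_n^{-2}\sum_{i\le n}(n/i)^{L'}\,\Gamma\,(n/i)^L\to\Sigma,\tag{3.7}$$
which is checked in Step 4.

*Step 2. The remainder, and part* (a). Lemmas 2.1 and 2.2 give $|r_i|\le C\eta_i(\eta_i+i^{\kappa-1}Z_i)$. Thus
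$$\sum_i\frac{|r_i|}{\sqrt i}\le C\sum_i\frac{\eta_i^2}{\sqrt i}+C\sum_ii^{\kappa-3/2}\eta_iZ_i .\tag{3.8}$$
By (2.3), both $\sum\eta_i^2/\sqrt i$ and $\sum i^{\kappa-3/2}\eta_i$ have finite mean. Under (2.7), $\sup_iZ_i<\infty$ a.s., so (3.8) is finite a.s. Then $(|h_i|+|r_i|)$ is a.s. negligible, and (2.4) gives $V_n^{-1}W_n-M_n\to0$ a.s. This proves (a).

Under (3.1), take expectations in (3.8) instead. The Cauchy–Schwarz inequality, an interchange of sums and (3.3) give
$$\sum_i\frac{E|r_i|}{\sqrt i}\le C+C\sum_ii^{\kappa-2}\sum_{j\le i}\frac{j^{-1/2}+\|\alpha_j\|_2}{j^{\kappa}}\le C+C\sum_j\frac{j^{-1/2}+\|\alpha_j\|_2}{j}<\infty .\tag{3.9}$$
So $(E|r_i|)$ is negligible.

*Step 3. Part* (b). The sequence $\gamma_i=\beta_i+\bar\alpha_iV_i/i$ is negligible. For $\tau<\frac12$ this follows from (3.1) and (3.3), and for $\tau=\frac12$ it is exactly (3.2).

We use the seminorm $[U]=E|U-EU|$, which satisfies $[U]\le2E|U|$. Let $m_n=\max_{1\le i\le n}[W_i]/V_i$ and $m_0=0$. We have $[p_0]=0$, and (2.6) and (2.3) give $[p_i]\le C(1+m_i)V_i/i$ for $i\ge1$. Splitting $H_i-H$ at $EH_i$, we obtain
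$$[h_i]\le2\beta_i+\bar\alpha_i[p_{i-1}]\le C\gamma_i(1+m_{i-1}).$$
Hence, by (2.4),
$$[V_n^{-1}W_n-M_n]\le c_n(1+m_{n-1}),\qquad c_n=C\sum_{i\le n}w_{ni}(\gamma_i+E|r_i|)\to0 .\tag{3.10}$$
Since $[M_n]\le C$, it follows that $[W_n]/V_n\le C+\frac12m_{n-1}$ for all large $n$. Therefore $(m_n)$ is bounded. As $EM_n=0$, (3.10) now says that $V_n^{-1}(W_n-EW_n)-M_n\to0$ in $L^1$. This proves (b).

*Step 4. The covariance.* For $i<n$, the derivative of $x\mapsto(n/x)^{L'}\Gamma(n/x)^L$ on $[i,i+1]$ has norm at most $CV_n^2w_{ni}^2/i$, and $\sum_iw_{ni}^2/i\to0$. We may thus replace the sum in (3.7) by the integral over $[1,n]$. After the substitution $x=ne^{-t}$, it remains to find the limit of
$$\frac n{V_n^2}\int_0^{\log n}e^{-t}e^{tL'}\Gamma e^{tL}\,dt .$$

If $\tau<\frac12$, the integral converges by (2.2). Call its limit $\Sigma$. By (2.1), its upper left block is the matrix $\Sigma_Y$ in (3.4). Integrating the derivative of the integrand over $[0,\infty)$ gives $\Sigma=\Gamma+L'\Sigma+\Sigma L$. The two lower blocks of this equation are
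$$\Sigma_{NY}=\Delta H+\Pi'\Sigma_Y+\Sigma_{NY}A,\qquad \Sigma_N=\Delta+\Pi'\Sigma_{NY}'+\Sigma_{NY}\Pi,$$
which give the rest of (3.4).

If $\tau=\frac12$, note that $P_\lambda\Pi=P_\lambda$ for $\lambda\ne0$, because $A\mathbf 1'=0$. So (2.1) gives, as $t\to\infty$,
$$e^{-t/2}e^{tL}=t^{\nu-1}\sum_{\operatorname{Re}\lambda=1/2}e^{(\lambda-1/2)t}\begin{pmatrix}G_\lambda\\0\end{pmatrix}+o(t^{\nu-1}).$$
For $\lambda,\mu$ with real part $\frac12$, the integral $\int_0^Tt^{2\nu-2}e^{(\bar\lambda+\mu-1)t}dt$ equals $T^{2\nu-1}/(2\nu-1)$ if $\lambda=\mu$. Otherwise it is $O(T^{2\nu-2})$, by integration by parts. Since $n/V_n^2=\ell_n^{1-2\nu}$, the limit is (3.5). $\square$

The formula of Bai and Hu (2005, Corollary 4.1) for diagonalizable $H$ follows at once.

COROLLARY 3.1. *Let $\tau<\frac12$, and let the columns $s,t$ be right eigenvectors of $H$ with eigenvalues $\lambda,\mu\ne1$. Then*
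$$s^*\Sigma_Nt=\Big(1+\frac{\bar\lambda}{1-\bar\lambda}+\frac\mu{1-\mu}\Big)s^*\Delta t+\Big(\frac1{1-\bar\lambda}+\frac1{1-\mu}\Big)\frac{s^*Rt}{1-\bar\lambda-\mu}.$$

PROOF. Since $vt=0$, we have $\Pi t=t$ and $At=\mu t$, and likewise for $s$. Substitute in (3.4). $\square$

**4. An application and two counterexamples.**

4.1. *The randomized play-the-winner rule.* Let $K=2$, with failure probabilities $q_1,q_2\in(0,1)$. A success adds one ball of the type drawn, and a failure adds one of the other type. Then $R=\Delta$, and $t=(q_1,-q_2)'$ is an eigenvector of $H$ with eigenvalue $1-q_1-q_2$ and $t'\Delta t=q_1q_2$. For $q_1+q_2>\frac12$, Corollary 3.1 shows that $n^{-1/2}(N_{n1}-nv_1)$ has asymptotic variance
$$\frac{q_1q_2\,\{5-2(q_1+q_2)\}}{(q_1+q_2)^2\,\{2(q_1+q_2)-1\}},$$
the value found by Matthews and Rosenberger (1997). For $q_1+q_2=\frac12$, (3.5) gives the variance $16q_1q_2$ on the scale $\sqrt{n\log n}$.

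4.2. *A critical urn with a nonnormal limit.* In this example and the next, $Y_0=v=\mathbf 1/K$. Given the past, the entries of $D_n$ are independent Poisson variables with mean matrix $H_n$, independent of $X_n$. The limit $H$ has positive entries, so each $d_q$ is positive definite. Both examples satisfy Assumptions 2.1–2.4 and condition (2.11) of Bai and Hu (2005). In both, the left side of (3.2) has exact order $\ell_n^{1/2}$. This is due to its first term here, and to its second term in Section 4.3.

Let $K=2$ and $x=(1,-1)$, and let $\sigma=X_1x'=\pm1$ record the first draw. Take
$$H_1=H=\begin{pmatrix}3/4&1/4\\1/4&3/4\end{pmatrix},\qquad H_i=H+\frac{\sigma}{4\sqrt{i\ell_i}}\,\mathbf 1'x\quad(i\ge2).$$
Then $\tau=\frac12$, $\nu=1$, and $EN_n=nv$ by symmetry. For $i\ge2$ we have $h_i=\frac\sigma4(i\ell_i)^{-1/2}(x,0)$. Since $xA=x/2$, (2.1) gives
$$(x,0)(n/i)^L=\big(\sqrt{n/i}\;x,\;\;2(\sqrt{n/i}-1)\,x\big).$$
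In (2.4), the terms $h_i$ therefore contribute
$$\frac{\sigma}{2\sqrt{n\ell_n}}\sum_{i=2}^n\frac{\sqrt{n/i}-1}{\sqrt{i\ell_i}}\to\sigma$$
to $V_n^{-1}(N_{n1}-EN_{n1})$. The contribution of the $r_i$ vanishes by (3.9). Step 1 applies conditionally on either value of $\sigma$, once the vanishing first summand of $M_n$ is dropped.

The limit is thus the law of $\sigma+G$, with $G$ centered normal and independent of $\sigma$. Its characteristic function has a cosine factor and hence has zeros, so the limit is not normal. The source of the failure is that condition (2.11) of Bai and Hu is not stronger than their (2.10) when $\tau=\frac12$.

4.3. *A critical urn with larger fluctuations.* Let $K=3$, and let $x,y$ be orthonormal row vectors orthogonal to $\mathbf 1$. Take
$$H=\tfrac12(I+\mathbf 1'v)+\tfrac18x'y,\qquad H_n=H+16\,\ell_n^{-2}\,y'x\quad(n\ge n_0),$$
and $H_n=H$ for $n<n_0$. Here $n_0$ is so large that all entries stay above a positive constant. The $H_n$ are nonrandom, $vH_n=v$, $\tau=\frac12$ and $\nu=2$. We show that $V_n^{-1}(N_n-EN_n)$ is not tight.

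Put $\theta_n=(1-a_{n-1}/n)(p_{n-1}-v)$. Lemma 2.2 gives $\|p_n-v\|_2\le C\ell_n^{-2}$, so $\|p_n-v\|_4\le C\ell_n^{-1}$ by boundedness. Since $a_n-1$ is Poisson with mean $n$, we have $\|1-a_{n-1}/n\|_4\le Cn^{-1/2}$. Hence $\|\theta_n\|_2\le Cn^{-1/2}\ell_n^{-1}$.

Consider the columns
$$\varphi_n=n^{-1/2}\big(\tfrac18\ell_n^{-1}x'+\ell_n^{-2}y'\big),\qquad \psi_n=n^{-1/2}\big(\tfrac18\ell_n^{2}x'-2\ell_ny'\big).$$
As functions of a real variable $n\ge n_0$, both solve $n\,dg_n/dn=-H_ng_n$, satisfy $vg_n=0$, and have second derivative $O(n^{-5/2}\ell_n^2)$. Let $Q_n=X_nD_n-p_{n-1}H_n$. For $g=\varphi$ or $\psi$ and $n>n_0$, Taylor's formula gives
$$Y_ng_n-Y_{n-1}g_{n-1}=Q_ng_n+e_n,\qquad e_n=\theta_nH_ng_n+O(a_{n-1}n^{-5/2}\ell_n^2).$$
Here $\|e_n\|_2\le Cn^{-1/2}\ell_n^{-1}|g_n|$. The $Q_ng_n$ are martingale differences, and $\|Q_ng_n\|_2$ has exact order $|g_n|$ because the Poisson variances are bounded below.

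For $g=\psi$, these bounds give $\|Y_n\psi_n\|_2=O(\ell_n^{5/2})$. For $g=\varphi$, they show that $Y_n\varphi_n$ converges in $L^2$ to some $\xi$, and that
$$\xi=Y_m\varphi_m+T_m+\sum_{n>m}e_n,\qquad T_m=\sum_{n>m}Q_n\varphi_n .$$
The norm $\|T_m\|_2$ has exact order $\ell_m^{-1/2}$, while $\|\sum_{n>m}e_n\|_2=O(\ell_m^{-1})$. Since $E(T_m\mid\mathcal F_m)=0$, we get $\operatorname{cov}(\xi,T_m)>0$ for large $m$. So $\xi$ is not constant.

Now $\ell_n^3\varphi_n-\psi_n=3n^{-1/2}\ell_ny'$, and therefore $Y_ny'/(\sqrt n\,\ell_n^2)\to\xi/3$ in $L^2$. In the identity
$$N_ny'=\sum_{i\le n}\frac{Y_{i-1}y'}{i}+\sum_{i\le n}(X_i-p_{i-1}+\theta_i)y',$$
the last sum is $O(\sqrt n)$ in $L^2$. Consequently
$$\frac{(N_n-EN_n)y'}{\sqrt n\,\ell_n^2}\to\tfrac23(\xi-E\xi)\quad\text{in }L^2 .$$
The limit is nonzero with positive probability and $V_n=\sqrt n\,\ell_n^{3/2}$, so tightness fails.

The mechanism is familiar from linear differential equations. There, to preserve the growth of solutions, a perturbation of a Jordan block of order $\nu$ is required to be integrable against $t^{\nu-1}$ [Dunkel (1902)]. In our setting $t=\log n$, and this weight is missing from the argument for (2.26) in Bai and Hu (2005).
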